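# A short proof of the Detcherry–Kalfagianni–Sikora bounds for skein modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Detcherry, Kalfagianni and Sikora bounded the dimension of a tame Kauffman bracket skein module in terms of the SL₂(ℂ)-character scheme. The known proofs rest on the Chebyshev–Frobenius homomorphism, the unicity theorem, Poisson orders and non-semisimple quantum invariants. We give a proof that uses none of these. All non-central characters are handled by one construction, using a Heegaard splitting and the integral of the small quantum group.

## 1. Introduction

Let $M$ be a closed connected oriented 3-manifold and let $G=\mathrm{SL}_2(\mathbb C)$. Write $S(M,R)$ for the Kauffman bracket skein module over a ring $R$, and $S_\zeta(M)$ for the complex skein module at $A=\zeta$. Let $\mathcal X(M)$ be the $G$-character scheme of $M$, and $X(M)$ the set of characters.

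A $\mathbb Q[A^{\pm1}]$-module is *tame* if it is a direct sum of cyclic modules and, for some odd $N$, has no submodule isomorphic to $\mathbb Q[A^{\pm1}]/(\phi_{2N})$. Here $\phi_{2N}$ is the cyclotomic polynomial.

**Theorem A** ([DKS, Theorem 1.1]). *If $S(M,\mathbb Q[A^{\pm1}])$ is tame, then*
$$|X(M)|\le \dim_{\mathbb Q(A)}S(M,\mathbb Q(A))\le \dim_{\mathbb C}\mathbb C[\mathcal X(M)].$$
*If moreover $\mathcal X(M)$ is reduced, these numbers are equal and $S(M,\mathbb Q[A^{\pm1}])$ has no $(A+1)$-torsion.*

For a framed knot $K$ and a polynomial $p(z)$, let $p(K)$ be obtained by replacing $z^j$ with $j$ parallel copies of $K$. With $z=t+t^{-1}$, put $T_j(z)=t^j+t^{-j}$ and $U_j(z)=t^j+t^{j-2}+\dots+t^{-j}$. Then
$$T_N^2-4=(z^2-4)U_{N-1}^2,\qquad T_N=zU_{N-1}-2U_{N-2}.\tag{1}$$
The difficulty of Theorem A lies in the following statement, also from [DKS].

**Theorem B.** *Let $\zeta$ be a primitive $2N$-th root of unity, with $N$ odd. For every $\chi\in X(M)$ there is a nonzero linear form $f_\chi$ on $S_\zeta(M)$ such that*
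$$f_\chi(L\cup T_N(K))=-\chi(K)\,f_\chi(L)\tag{2}$$
*for every framed link $L$ and every framed knot $K$ disjoint from $L$.*

### Previous proofs

The proof in [DKS] starts from the Chebyshev–Frobenius homomorphism of Bonahon and Wong [BW] and has three cases.

- Irreducible characters use the sliced skein algebras of Frohman, Kania-Bartoszyńska and Lê [FKL2]. That work depends on their unicity theorem [FKL1] and on the study of Azumaya loci through Poisson orders [GaJS].
- Non-central abelian characters use Detcherry's adaptation [D] of the non-semisimple invariants of [CGP].
- Central characters use the Witten–Reshetikhin–Turaev invariant.

Karuo and Korinman [KK] extended the first method to the second case. Their proof uses the unicity theorem, Poisson orders and non-semisimple TQFTs. The later refinements [FFK, Ko] build on these Azumaya results. The papers [FKL2, KK] also show that $f_\chi$ is unique up to a scalar for non-central $\chi$. Theorem A does not need uniqueness, and we do not reprove it.

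### What is new

We replace the first two cases, and the theory behind them, by one direct argument (§§4–5). A Heegaard splitting gives a matrix algebra $B$ with a linear form $\mu$ that respects both handlebodies. This form vanishes on closed links. However, if $\Lambda$ is the integral of the small quantum group, the first identity in (1) shows that every closed link has the form $\Lambda x$. We set
$$f(\Lambda x)=\mu(x),$$
and complete reducibility for $G$ shows that $f$ is nonzero on some link. This argument uses only the classical facts about quantum $\mathrm{SL}_2$ listed in §3 and basic invariant theory.

Several ingredients have precedents. Lemma 1 is the standard description of internal or stated skein algebras [BBJ, CL]. Lemma 3 is in substance a special case of [GaJS, Theorem 1.1(2)]; our direct proof uses the Heisenberg double, an idea going back to Alekseev [A]. Versions of the line $Q$ in §5 appear in [W, Ko]. The passage from $\mu$ to $f$ is in the spirit of modified traces [GPT]. The short arguments of §2 and §6 essentially follow [DKS].

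Section 7, which is not needed for Theorem A, shows that the same construction counts characters with multiplicity.

## 2. Theorem B implies Theorem A

As in [DKS], we use two background theorems:

- The space $S(M,\mathbb Q(A))$ is finite-dimensional [GuJS].
- There is an algebra isomorphism $S_{-1}(M)\cong\mathbb C[\mathcal X(M)]$ sending each knot to minus its trace function [PS].

Let $\chi_1,\dots,\chi_m$ be distinct characters. By (2), the image of $(f_{\chi_i})_i:S_\zeta(M)\to\mathbb C^m$ is stable under multiplication by the vectors $(\chi_i(\gamma))_i$, for $\gamma\in\pi_1(M)$. These vectors generate the algebra $\mathbb C^m$. The image is therefore an ideal whose coordinate projections are all nonzero, so it is $\mathbb C^m$. Thus $\dim S_\zeta(M)\ge m$.

Put $R=\mathbb Q[A^{\pm1}]$ and write $S(M,R)=R^r\oplus\bigoplus_jR/(p_j)$ with $p_j\ne0$. Then $r=\dim S(M,\mathbb Q(A))<\infty$. For the integer $N$ given by tameness, no $p_j$ is divisible by $\phi_{2N}$. Hence $r=\dim S_\zeta(M)\ge|X(M)|$.

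Specializing at $A=-1$ instead gives
$$\dim\mathbb C[\mathcal X(M)]=r+\#\{j:p_j(-1)=0\},\tag{3}$$
which proves the upper bound. If $\mathcal X(M)$ is reduced, the left side is $|X(M)|\le r$. So equality holds, no $p_j$ vanishes at $-1$, and there is no $(A+1)$-torsion. ∎

For $N=1$, Theorem B holds with $f_\chi$ the evaluation at $\chi$. From now on $N\ge3$.

## 3. Classical facts about quantum SL₂

Put $q^{1/2}=-\zeta$. Both $q^{1/2}$ and $q$ have order $N$. Let $\mathcal O=\mathcal O_q(\mathrm{SL}_2)$ be the quantum coordinate algebra. It is generated by the matrix coefficients $x_{11},x_{12},x_{21},x_{22}$ of a two-dimensional comodule $V$. Let $\mathcal C$ be the category of finite-dimensional right $\mathcal O$-comodules. We write $\sigma$ for antipodes, which are bijective, and use Sweedler notation.

**(Q1)** The elements $x_{ij}^N$ generate a central Hopf subalgebra $\mathbb C[G]$, over which $\mathcal O$ is projective of rank $N^3$ [DL]. So if $\mathfrak m_g$ is the maximal ideal of $g\in G$, the algebra $\mathcal O_g=\mathcal O/\mathfrak m_g\mathcal O$ has dimension $N^3$.

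**(Q2)** The dual of the Hopf algebra $\mathcal O_1$ is the small quantum group $u$. It has the usual generators $\mathsf e,\mathsf f,\mathsf k$, with $\mathsf e^N=\mathsf f^N=0$ and $\mathsf k^N=1$. Every comodule $W$ is thus a $u$-module. Its invariants $W^u$ form the largest subcomodule with coefficients in $\mathbb C[G]$, so $W^u$ is a rational $G$-module [DL, PW].

**(Q3)** The category $\mathcal C$ is ribbon, and its braiding and twist come from an $R$-matrix and a ribbon element of $u$ [Ka]. Moreover $u$ is factorizable: every element of $u$ is $(\ell\otimes\mathrm{id})(R_{21}R)$ for some $\ell\in u^*$ [Ly].

**(Q4)** Comodules are $\mathbb Z$-graded by weights, and the formal character of an object of $\mathcal C$ determines its composition factors. The character of $V$ is $z=t+t^{-1}$, and that of the defining representation of $G$ is $T_N(z)$. The Steinberg comodule $\mathrm{St}$ has character $U_{N-1}(z)$ and is projective over $u$ [PW].

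**(Q5)** We have $V\cong V^*$, and $\mathrm{Hom}_{\mathcal C}(\mathbb C,V^{\otimes m})$ is spanned by crossingless matchings [DPS]. Modulo the local relations of $\mathcal C$, a $V$-coloured framed link $L$ does not depend on its orientation, and the elements $(-1)^{\#L}L$ satisfy the Kauffman relations with $A=-q^{1/2}=\zeta$ [BFK, Si]. Here $\#L$ is the number of components.

The element $\Lambda=\mathsf e^{N-1}\mathsf f^{N-1}\sum_{i=0}^{N-1}\mathsf k^i$ is the two-sided integral of $u$. It preserves weights and satisfies $\sigma(\Lambda)=\Lambda$ and $\epsilon(\Lambda)=0$. It spans the invariants of the regular module, so $W^u=\Lambda W$ for every projective $u$-module $W$.

Finally, in any commutative quotient of $u$, the defining relations force $\mathsf e=\mathsf f=0$ and $\mathsf k^2=\mathsf k^N=1$. So any action of $u$ by scalars is trivial.

## 4. Ribbon graphs in a handlebody

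Let $Y$ be an oriented handlebody with an oriented interval $J\subset\partial Y$. A *stated graph* $(\Gamma,w)$ is a $\mathcal C$-coloured ribbon graph $\Gamma\subset Y$ with free ends on $J$, together with a vector $w\in W_\Gamma$. Here $W_\Gamma$ is the ordered tensor product of the colours of the ends, dualized where a strand points into $J$.

Let $\mathcal A(Y)$ be the space spanned by isotopy classes of stated graphs, linearly in $w$, with one further relation. If $\Gamma$ is obtained from $\Gamma'$ by inserting a ribbon graph $\Gamma_0$ in a box along $J$, then
$$(\Gamma,w)=(\Gamma',\mathrm{RT}(\Gamma_0)w),$$
where $\mathrm{RT}$ is the Reshetikhin–Turaev functor [RT].

The space $\mathcal A(Y)$ is a comodule, through the vectors $w$. All local relations of $\mathcal C$ hold in it, because any small ball can be dragged to $J$. By (Q5) there is a linear map, natural under inclusions,
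$$S_\zeta(Y)\to\mathcal A(Y)^u,\qquad L\mapsto[L]=(-1)^{\#L}\,(L\text{ coloured by }V).$$

Draw $Y$ as a box with $J$ along the bottom and $n$ handles side by side on top. A *standard graph* consists of $n$ arcs. The $i$-th arc has some colour $W_i$ and runs straight up from $J$, over the $i$-th handle, and straight down. Its states lie in $\bigotimes_iW_i^*\otimes W_i$. We call these $2n$ tensor factors, and the corresponding vertical strands, the *legs*. Let $c_W:W^*\otimes W\to\mathcal O$ be the matrix coefficient map.

**Lemma 1.** *There is a linear isomorphism $\mathcal O^{\otimes n}\to\mathcal A(Y)$ sending $\bigotimes_i c_{W_i}(\eta_i)$ to the standard graph with state $\bigotimes_i\eta_i$.*

*Proof.* Like any coalgebra, $\mathcal O$ is the quotient of $\bigoplus_WW^*\otimes W$ by the relations $\xi\otimes\varphi w=\varphi^*\xi\otimes w$, for morphisms $\varphi$ of $\mathcal C$. These relations say that a coupon slides over a handle, so the map is well defined.

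To construct the inverse, isotope a graph so that it meets each handle in parallel strands. Regard these as one strand coloured by their tensor product, apply $\mathrm{RT}$ to the part in the box, and take matrix coefficients. Two such positions of a graph differ by isotopies in the box and by sliding crossings, twists, cups, caps and coupons over handles. Each slide is one of the relations above. So this map is well defined, and the two maps are inverse by construction. ∎

Since $c_{X\otimes W}=c_Xc_W$, parallel strands over a handle correspond to multiplication in $\mathcal O$.

Let $E$ be a representation of $G$. As $u$ acts trivially on $E$, (Q3) shows that an $E$-coloured strand passes through all other strands and ignores framing. Adding an $E$-coloured arc in a class $\gamma\in\pi_1(Y,J)$, with state $\xi\otimes e$, is therefore a well-defined operator on $\mathcal A(Y)$.

Drag this arc to $J$ between its passages over the handles. We see that, under Lemma 1, the operator is multiplication by the function $\rho\mapsto\xi(\rho(\gamma)e)$ on
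$$R(Y)=\mathrm{Hom}(\pi_1(Y,J),G)=G^n.$$
(Loops are composed from right to left.) So the $\mathbb C[R(Y)]$-module structure on $\mathcal A(Y)$ is independent of the drawing and natural under inclusions. It commutes with $u$. On $\mathcal A(Y)^u$ it is $G$-equivariant, with $G$ acting on $R(Y)$ by conjugation.

For $\rho=(g_1,\dots,g_n)\in R(Y)$ we obtain a $u$-module
$$\mathcal A_\rho(Y)=\mathcal A(Y)/\mathfrak m_\rho\mathcal A(Y)\cong\mathcal O_{g_1}\otimes\dots\otimes\mathcal O_{g_n},\qquad\dim\mathcal A_\rho(Y)=N^{3n}.\tag{4}$$

**Lemma 2.** *Let $K$ be a framed knot disjoint from a framed link $L$ in $Y$, and let $\mathrm{tr}_K\in\mathbb C[R(Y)]$ be its trace function.*

*(a) $[L\cup T_N(K)]=-\mathrm{tr}_K\cdot[L]$.*

*(b) If $U_{N-1}$ divides $p$, then $[L\cup p(K)]\in\Lambda\mathcal A(Y)$.*

*Proof.* Drag a point of $K$ to $J$ and cut $K$ open there. Colouring the resulting arc by $W$, and $L$ by $V$, gives a comodule map $W^*\otimes W\to\mathcal A(Y)$. Since coupons slide along the arc, all these maps factor through a single linear map on $\mathcal O$.

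The closed knot coloured by $W$ is the image of the coevaluation vector $\iota_W\in(W^*\otimes W)^u$. The element $c_W(\iota_W)$ is the quantum trace of the coefficient matrix of $W$. A subcomodule makes this matrix block triangular, so $c_W(\iota_W)$ is additive in short exact sequences. By (Q4), the result of colouring $K$ by $W$ depends only on the formal character of $W$, and depends on it linearly.

Because of the sign in $[\,\cdot\,]$, the skein $p(K)$ corresponds to the character $p(-z)$. Now $T_N(-z)=-T_N(z)$ is minus the character of the defining representation of $G$. This proves (a).

In (b), $p(-z)$ is a linear combination of the characters of the comodules $W=\mathrm{St}\otimes V^{\otimes j}$. For these, $W^*\otimes W$ is projective over $u$, so $\iota_W\in\Lambda(W^*\otimes W)$. ∎

## 5. Theorem B for non-central characters

Write $\chi=\mathrm{tr}\,\rho$, with $\rho$ irreducible or diagonal. In this section the image of $\rho$ is not contained in $\{\pm1\}$.

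Some loop then has trace different from $\pm2$. This is clear if $\rho$ is diagonal. If $\rho$ were irreducible with all traces $\pm2$, then after conjugation its image would contain $a=\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and a matrix $b$ that is not upper triangular. But then $\mathrm{tr}(a^jb)$ is unbounded.

Choose a Heegaard splitting of genus $n$. Let $\Sigma$ be the Heegaard surface minus an open disc, and put $Y=\Sigma\times[0,1]$, a handlebody of genus $2n$. Take $J=\{*\}\times[0,1]$ with $*\in\partial\Sigma$. Then $M$ minus a ball is $H\cup_YH'$, where the genus $n$ handlebodies $H$ and $H'$ are obtained from $Y$ by attaching 2-handles along $\Sigma\times1$ and $\Sigma\times0$ respectively.

Links in $M$ can be pushed into $Y$, and a generic isotopy crosses the cocores of the 2-handles one at a time. Hence
$$S_\zeta(M)=S_\zeta(Y)\big/\big(\ker(S_\zeta(Y)\to S_\zeta(H))+\ker(S_\zeta(Y)\to S_\zeta(H'))\big).\tag{5}$$

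Put
$$B=\mathcal A_\rho(Y),\qquad P=\mathcal A_\rho(H),\qquad P'=\mathcal A_\rho(H').$$
Stacking in the order of $[0,1]$ gives a product $(\Gamma,w)(\Gamma',w')=(\Gamma\cup\Gamma',w\otimes w')$. It makes $B$ an algebra, $P$ a left module and $P'$ a right module. For $h\in u$ we have $h(xx')=\sum(h_{(1)}x)(h_{(2)}x')$.

The inclusions induce $u$-equivariant surjections $B\to P$ and $B\to P'$. Their kernels are a left ideal $I$ and a right ideal $I'$.

### 5.1. A matrix algebra

**Lemma 3.** *The action $B\to\mathrm{End}(P)$ is an isomorphism.*

*Proof.* By (4), both sides have dimension $N^{6n}$. It suffices to show that the image $\mathcal E$ is everything.

Draw $H$ as in §4. Removing from $H$ a neighbourhood of the standard arcs, and of a boundary disc containing their ends, leaves a collar of $\Sigma\times0$. So adding any fixed stated graph that misses the standard arcs, and ends before them on $J$, is an operator in $\mathcal E$.

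*Step 1: $\mathcal E$ contains the action of $u$ on each leg.* Add an arc with colour $X$ and state $\eta$ that encircles the first $j$ legs. It acts on these legs by $(c_X(\eta)\otimes\mathrm{id})(R_{21}R)$. By factorizability, $\mathcal E$ contains the diagonal action of $u$ on the first $j$ legs, for every $j$. The identity
$$1\otimes h=\sum(\sigma(h_{(1)})\otimes1)\,\Delta(h_{(2)})$$
then gives the action on the $j$-th leg alone. In particular, $\mathcal E$ contains the operators $x\mapsto h\rightharpoonup x=\sum x_{(1)}\langle h,x_{(2)}\rangle$ on each factor $\mathcal O_{g_i}$ of $P$.

*Step 2: $\mathcal E$ contains the left multiplications on each factor.* For $\eta\in X^*\otimes X$, let $m(\eta)$ be left multiplication by $c_X(\eta)$ on the $i$-th factor. Add an $X$-coloured arc over the $i$-th handle, just inside the standard arc. Carry both its ends over the first $2i-1$ legs to the start of $J$, and give it the state $\eta$. This is the operator
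$$\nu(\eta)=\sum m(r\eta)\,r'\in\mathcal E,$$
where $R=\sum r\otimes r'$ and $r'$ acts on the first $2i-1$ legs. Writing $R^{-1}=\sum\bar r\otimes\bar r'$, we get $m(\eta)=\sum\nu(\bar r\eta)\,\bar r'$. This lies in $\mathcal E$ by Step 1.

*Step 3: these operators generate $\mathrm{End}(\mathcal O_g)$ for each factor $\mathcal O_g$.* Let $\ell\in\mathcal O_g^*$, and define
$$\theta:\mathcal O\to\mathcal O_g,\qquad\theta(x)=\sum\ell(x_{(2)})\,\sigma^{-1}(x_{(1)}).$$
For $\varphi\in\mathbb C[G]$ we have $\theta(\varphi x)=\varphi(g^{-1}g)\theta(x)$. So $\theta$ factors through $\mathcal O_1=u^*$, and $\theta(x)=\sum_j\langle h_j,x\rangle a_j$ for some $h_j\in u$ and $a_j\in\mathcal O_g$. Then, in $\mathcal O_g$,
$$\sum_ja_j\,(h_j\rightharpoonup x)=\sum\theta(x_{(2)})\,x_{(1)}=\sum\ell(x_{(3)})\,\sigma^{-1}(x_{(2)})\,x_{(1)}=\ell(x)\,1.$$
Composing with left multiplications gives every operator of rank one on $\mathcal O_g$. Hence $\mathcal E=\bigotimes_i\mathrm{End}(\mathcal O_{g_i})=\mathrm{End}(P)$. ∎

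### 5.2. The linear form

Since $\dim P'=\dim P$, Lemma 3 gives $P'\cong P^*$ as right $B$-modules. Hence
$$Q=B/(I+I')=P'\otimes_BP$$
is a line, and the pairing $P'\otimes P\to Q$ is perfect. Let $\mu:B\to Q\cong\mathbb C$ be the projection.

The action of $u$ on the line $Q$ is trivial. Apply $\mu$ to the identity $(hx)x'=\sum h_{(1)}\big(x\cdot\sigma(h_{(2)})x'\big)$ with $h=\Lambda$. This gives
$$\mu(\Lambda x\cdot x')=\mu(x\cdot\Lambda x').\tag{6}$$

Choose a knot $K_0\subset Y$ with $\chi(K_0)\ne\pm2$. By Lemma 2(a), the image of $[(T_N^2-4)(K_0)]$ in $B$ is the nonzero scalar $\chi(K_0)^2-4$. By (1) and Lemma 2(b), it lies in $\Lambda B$. So there is $y\in B$ with
$$\Lambda y=1.$$

Define $f:B^u\to\mathbb C$ by $f(b)=\mu(yb)$. By (6),
$$f(\Lambda x)=\mu(x)\qquad\text{for all }x\in B.\tag{7}$$
If $b\in B^u$, then $b=\Lambda(by)$, so (7) gives
$$f(b)=\mu(yb)=\mu(by).$$
The first expression vanishes for $b\in I$, because $I$ is a left ideal. The second vanishes for $b\in I'$, because $I'$ is a right ideal.

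By (5), the formula $f_\chi(L)=f([L])$ therefore defines a linear form on $S_\zeta(M)$. It satisfies (2) by Lemma 2(a).

### 5.3. The form is nonzero on links

Regard $f$ as a form on the $G$-module $\mathcal A(Y)^u$. Let $\mathcal W=\bigoplus_\Gamma W_\Gamma$, summed over the $V$-coloured tangles $\Gamma$ in $Y$ with ends on $J$. Let $\pi:\mathcal W\to\mathcal A(Y)$ be the comodule map $w\mapsto(\Gamma,w)$. It is onto by Lemma 1, since the coefficients of $V$ generate $\mathcal O$.

**Lemma 4.** *The form $f$ is invariant under the centralizer $Z\subset G$ of $\rho$.*

*Proof.* The matrix $\mathrm{diag}(t,t^{-1})\in G$ acts by $t^j$ on $u$-invariant vectors of weight $Nj$. Tangles have an even number of ends, so all weights of $\mathcal A(Y)$ are even. As $N$ is odd, $-1$ acts trivially. This settles the irreducible case, where $Z=\{\pm1\}$.

If $\rho$ is diagonal, then $Z$ is the diagonal torus. We must show that $f$ kills vectors of nonzero weight. The ideal $\mathfrak m_\rho$ is homogeneous, so $B$, $P$, $P'$ and $Q$ are graded.

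In each factor of (4), the generators $x_{11},x_{22}$ have weight $0$, while $x_{12},x_{21}$ have opposite weights. The algebra automorphism of $\mathcal O$ exchanging $x_{12}$ and $x_{21}$ negates these weights and preserves $\mathfrak m_g$ for diagonal $g$. So the multisets of weights of $P$ and $P'$ are both symmetric about $0$.

The pairing $P'\otimes P\to Q$ is graded and perfect, so $Q$ has weight $0$. Since $B^u=\Lambda B$ and $\Lambda$ preserves weights, (7) proves the claim. ∎

Because $\rho$ is completely reducible, its conjugation orbit $G/Z$ is closed in $R(Y)$ [LM]. Thus $G/Z$ is affine, and restriction $\mathbb C[R(Y)]\to\mathbb C[G/Z]$ is onto. By Lemma 4, there is a $G$-equivariant map
$$\Psi:\mathcal A(Y)^u\to\mathbb C[G/Z],\qquad\Psi(x)(g)=f(g^{-1}x).$$
For $\varphi\in\mathbb C[R(Y)]$ it satisfies $\Psi(\varphi x)(g)=\varphi(g\rho g^{-1})\Psi(x)(g)$. Hence $\Psi(\Lambda\mathcal A(Y))$ is an ideal of $\mathbb C[G/Z]$. This ideal is nonzero by (7).

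Now $\Lambda\mathcal A(Y)=\pi(\Lambda\mathcal W)\subset\pi(\mathcal W^u)$. So the $G$-stable subspace $\Psi\pi(\mathcal W^u)$ contains that ideal and all its translates. The translates have no common zero, because $G$ acts transitively. Their sum therefore contains $1$.

By complete reducibility, $1=\Psi\pi(w)$ for some $G$-invariant $w\in\mathcal W^u$. The components of $w$ are morphisms $\mathbb C\to W_\Gamma$ in $\mathcal C$. By (Q5), they are linear combinations of crossingless matchings, which close the tangles $\Gamma$ into links. So $\pi(w)$ is a linear combination of elements $[L]$, and $f(\pi(w))=1$. Thus $f_\chi\ne0$. ∎

## 6. Theorem B for central characters

Let $\langle\,\cdot\,\rangle$ be the Kauffman bracket in $S^3$ at $A=\zeta$, with $\langle\emptyset\rangle=1$. For a ball we have $\mathcal A=\mathbb C$, on which $\Lambda$ acts by zero. Lemma 2 and (1) therefore give
$$\langle L\cup T_N(K)\rangle=-2\langle L\rangle,\qquad\langle L\cup U_{N-2}(K)\rangle=\langle L\rangle.\tag{8}$$

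Put $\delta=-q-q^{-1}$ and $\omega=\sum_{i=0}^{N-2}U_i(\delta)U_i$. Since $\zeta^4$ has order $N$, two textbook facts apply [Li, Chapters 13–14]:

- The bracket is unchanged by sliding a strand over a component decorated by $\omega$.
- Adding a meridian to a component decorated by $U_i$, with $0\le i\le N-2$, multiplies the bracket by $-q^{i+1}-q^{-i-1}$.

Present $M$ by surgery on a framed link $L_M\subset S^3$. By the first fact, $f_0(L)=\langle\omega(L_M)\cup L\rangle$ is a linear form on $S_\zeta(M)$, where $\omega$ decorates every component of $L_M$. By (8), it satisfies (2) for the trivial character.

The number $-q^{i+1}-q^{-i-1}$ equals $\delta$ only for $i=0$ and $i=N-2$. Choose a polynomial equal to $1$ at $\delta$ and to $0$ at the other such numbers. Decorate a meridian of each component of $L_M$ by it. Since $U_{N-2}(\delta)=1$, this replaces each $\omega$ by $1+U_{N-2}$. By (8), the resulting value of $f_0$ is $2^{\#L_M}\ne0$.

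A general central character is $\chi=2\varepsilon$, for a homomorphism $\varepsilon:H_1(M;\mathbb Z/2)\to\{\pm1\}$. The skein relations preserve homology classes mod 2, and $T_N$ is odd. So $f_\chi(L)=\varepsilon(L)f_0(L)$ is a nonzero form satisfying (2).

This completes the proofs of Theorems B and A. ∎

## 7. Complement: multiplicities

In [DKS, Theorem 3.1(b)], the $(A+1)$-torsion is also bounded by the dimension of the nilradical of $\mathbb C[\mathcal X(M)]$. Our construction gives the following sharper statement. For homology spheres it is due to [FFK]; see also [Ki] for counts with multiplicity.

**Theorem C.** *If $S(M,\mathbb Q[A^{\pm1}])$ is tame, then it has no $(A+1)$-torsion, and $\dim S(M,\mathbb Q(A))=\dim\mathbb C[\mathcal X(M)]$.*

*Proof.* By §2, the set $X(M)$ is finite, so $\mathbb C[\mathcal X(M)]$ is finite-dimensional. By (3), it suffices to prove $\dim S_\zeta(M)\ge\dim\mathbb C[\mathcal X(M)]$. This is clear for $N=1$, so let $N\ge3$.

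Let $\mathcal R$ be the coordinate ring of the scheme $\mathrm{Hom}(\pi_1(M),G)$. For each $\chi$, choose an irreducible or diagonal $\rho$ with that character, and put $k_\chi=\mathcal R/\mathfrak m_\rho^d$. The support of a nonzero element of $\mathcal R^G=\mathbb C[\mathcal X(M)]$ contains a closed orbit, hence one of the chosen $\rho$. By Krull's intersection theorem, $\mathbb C[\mathcal X(M)]$ embeds in $\prod_\chi k_\chi$ for large $d$. Fix such a $d$.

Each $f_\chi$ lifts to a map $S_\zeta(M)\to k_\chi$ satisfying (2) with $\mathrm{tr}_K$ in place of $\chi(K)$:

- Suppose $\chi$ is central. The tangent space at $\rho$ is $\mathrm{Hom}(\pi_1(M),\mathfrak{sl}_2)$, which is zero because finiteness of $X(M)$ forces $b_1(M)=0$. So $k_\chi=\mathbb C$.
- Otherwise, define $B,P,P'$ by tensoring with $k_\chi$ in place of the residue field. By (Q1), they are free over $k_\chi$, of the same ranks as before. Lemma 3 and Nakayama's lemma give $B=\mathrm{End}_{k_\chi}(P)$, so $Q\cong k_\chi$. The action of $u$ on $Q$ is by scalars in $k_\chi$, hence trivial, and $\mathrm{tr}_{K_0}^2-4$ is a unit. Thus §5.2 applies unchanged.

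The image of the resulting map $S_\zeta(M)\to\prod_\chi k_\chi$ is a $\mathbb C[\mathcal X(M)]$-submodule, since trace functions generate this ring. Each projection of the image contains a unit, because $f_\chi\ne0$. Using the idempotents of $\mathbb C[\mathcal X(M)]$, we see that the image itself contains a unit. Its dimension is therefore at least $\dim\mathbb C[\mathcal X(M)]$. ∎

## References

[A] A. Yu. Alekseev, *Integrability in the Hamiltonian Chern–Simons theory*, arXiv:hep-th/9311074.

[BBJ] D. Ben-Zvi, A. Brochier, D. Jordan, *Integrating quantum groups over surfaces*, J. Topol. 11 (2018).

[BFK] D. Bullock, C. Frohman, J. Kania-Bartoszyńska, *Topological interpretations of lattice gauge field theory*, Comm. Math. Phys. 198 (1998).

[BW] F. Bonahon, H. Wong, *Representations of the Kauffman bracket skein algebra I*, Invent. Math. 204 (2016).

[CGP] F. Costantino, N. Geer, B. Patureau-Mirand, *Quantum invariants of 3-manifolds via link surgery presentations and non-semi-simple categories*, J. Topol. 7 (2014).

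[CL] F. Costantino, T. T. Q. Lê, *Stated skein algebras of surfaces*, J. Eur. Math. Soc. 24 (2022).

[D] R. Detcherry, *Non-semisimple quantum invariants and abelian classical shadows*, arXiv:2311.03258.

[DKS] R. Detcherry, E. Kalfagianni, A. S. Sikora, *Kauffman bracket skein modules of small 3-manifolds*, Adv. Math. 467 (2025), 110169.

[DL] C. De Concini, V. Lyubashenko, *Quantum function algebra at roots of 1*, Adv. Math. 108 (1994).

[DPS] J. Du, B. Parshall, L. Scott, *Quantum Weyl reciprocity and tilting modules*, Comm. Math. Phys. 195 (1998).

[FFK] M. Farajzadeh-Tehrani, C. Frohman, J. Kania-Bartoszyńska, *The Kauffman bracket skein module at an irreducible representation*, arXiv:2402.17037.

[FKL1] C. Frohman, J. Kania-Bartoszyńska, T. T. Q. Lê, *Unicity for representations of the Kauffman bracket skein algebra*, Invent. Math. 215 (2019).

[FKL2] C. Frohman, J. Kania-Bartoszyńska, T. T. Q. Lê, *Sliced skein algebras and geometric Kauffman bracket*, arXiv:2310.06189.

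[GaJS] I. Ganev, D. Jordan, P. Safronov, *The quantum Frobenius for character varieties and multiplicative quiver varieties*, arXiv:1901.11450.

[GPT] N. Geer, B. Patureau-Mirand, V. Turaev, *Modified quantum dimensions and re-normalized link invariants*, Compos. Math. 145 (2009).

[GuJS] S. Gunningham, D. Jordan, P. Safronov, *The finiteness conjecture for skein modules*, Invent. Math. 232 (2023).

[Ka] C. Kassel, *Quantum Groups*, Springer, 1995.

[Ki] E. Kitaeff, *Dimension of the skein module of a Dehn filling*, arXiv:2512.05570.

[KK] H. Karuo, J. Korinman, *Azumaya loci of skein algebras*, arXiv:2211.13700.

[Ko] J. Korinman, *Skein modules of closed 3-manifolds define line bundles over character varieties*, arXiv:2501.02617.

[Li] W. B. R. Lickorish, *An Introduction to Knot Theory*, Springer, 1997.

[LM] A. Lubotzky, A. Magid, *Varieties of representations of finitely generated groups*, Mem. Amer. Math. Soc. 336 (1985).

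[Ly] V. Lyubashenko, *Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity*, Comm. Math. Phys. 172 (1995).

[PS] J. H. Przytycki, A. S. Sikora, *On skein algebras and SL₂(ℂ)-character varieties*, Topology 39 (2000).

[PW] B. Parshall, J.-P. Wang, *Quantum linear groups*, Mem. Amer. Math. Soc. 439 (1991).

[RT] N. Reshetikhin, V. Turaev, *Ribbon graphs and their invariants derived from quantum groups*, Comm. Math. Phys. 127 (1990).

[Si] A. S. Sikora, *Skein theory for SU(n)-quantum invariants*, Algebr. Geom. Topol. 5 (2005).

[W] Z. Wang, *Representation-reduced stated skein modules and algebras*, arXiv preprint, 2023.
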